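\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ORD}{{\rm ORD}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\K}{{\mathbb K}}
\renewcommand{\S}{{\mathbb S}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\gap}{gap}
\newcommand{\restrict}{\upharpoonright}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title{Easton functions and strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be strongly compact. Woodin asked whether $\GCH$ below $\kappa$ implies $\GCH$ everywhere, and You recently proved that it does. We study which other upper bounds on the continuum function pass from below $\kappa$ to above $\kappa$.

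We prove in $\ZFC$ that this is so for the bound $2^\alpha\leq\alpha^{+\gamma}$, where $\gamma<\kappa$ is any successor ordinal, and for the bound $2^\alpha<\alpha^{+\alpha}$. We then prove an Easton theorem showing that the bounds in between give nothing more. If $g(\alpha)\leq\alpha$ is nondecreasing and unbounded in $\kappa$, however slowly it grows, then the assumption that $2^\alpha<\alpha^{+g(\alpha)}$ below $\kappa$ implies $2^{\kappa^+}<\aleph_{\kappa^+}$, and every smaller value allowed by K\"onig's theorem is possible. In particular, strongly compact cardinals fail to reflect simple inequalities of cardinal arithmetic which supercompact cardinals do reflect.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the following question. It is a counterpart, for strong compactness, of the question about supercompactness studied by Cody, Friedman and Honzik \cite{CFH}.

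\begin{question}\label{mainquestion}
Suppose that $\kappa$ is strongly compact and that an upper bound is given for the continuum function below $\kappa$. How can the continuum function behave at the regular cardinals above $\kappa$?
\end{question}

For a supercompact cardinal the situation is well understood. If $j:V\to M$ witnesses that $\kappa$ is $\lambda$-supercompact, then $P(\lambda)\subseteq M$ and so $2^\lambda\leq(2^\lambda)^M$. Thus bounds which hold below $\kappa$ are inherited by $\lambda$. In the other direction, Menas \cite{Menas76} realized locally definable Easton functions while preserving supercompactness, and \cite{CodyMagidor} and \cite{CFH} give such results for $\lambda$-supercompactness.

The target model of a strongly compact embedding need not contain $P(\lambda)$, and much less has been known in this case. Solovay \cite{Solovay} proved the Singular Cardinal Hypothesis above a strongly compact cardinal. For regular cardinals the test case was Woodin's question whether $\GCH$ below a strongly compact cardinal implies $\GCH$. Apter \cite{Apter} gave a negative answer in the absence of the Axiom of Choice, and Apter, Dimopoulos and Usuba \cite{ADU} realized various Easton functions in the presence of strongly compact cardinals which are not supercompact. Woodin's question was recently settled by You \cite{You}, who showed that the answer in $\ZFC$ is positive.

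You's theorem suggests that strong compactness might control the continuum function just as supercompactness does. We show that it does not, and we locate the difference. For an infinite cardinal $\lambda$, let $\gap(\lambda)$ be the ordinal $\gamma$ such that $2^\lambda=\lambda^{+\gamma}$. Our first theorem is proved in $\ZFC$.

\begin{theorem}\label{theorem1}
Suppose $\kappa$ is strongly compact.
\begin{itemize}
\item[(a)] Let $\gamma<\kappa$ be a successor ordinal. If $2^\alpha\leq\alpha^{+\gamma}$ for all sufficiently large regular $\alpha<\kappa$, then $2^\lambda\leq\lambda^{+\gamma}$ for every cardinal $\lambda\geq\kappa$.
\item[(b)] If $2^\alpha<\alpha^{+\alpha}$ for all sufficiently large regular $\alpha<\kappa$, then $2^\lambda<\lambda^{+\lambda}$ for every regular $\lambda\geq\kappa$.
\end{itemize}
\end{theorem}

The case $\gamma=1$ of (a) is You's theorem, and our proof of (a) extends his. Part (b) needs a different argument. The counting used for (a) bounds $\gap(\lambda)$ only by an ordinal of the target model, whose cardinality may be as large as $2^\lambda$.

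Our second theorem shows that as soon as the bound on the gaps is allowed to tend to $\kappa$, its rate of growth no longer matters. Recall that a function $F$ from a class of regular cardinals to the cardinals is an \emph{Easton function} if
\begin{itemize}
\item[(E1)] $\lambda<\cf(F(\lambda))$, and
\item[(E2)] $\lambda<\lambda'$ implies $F(\lambda)\leq F(\lambda')$.
\end{itemize}

\begin{theorem}\label{theorem2}
Assume $\GCH$ and let $\kappa$ be supercompact. Let $g:\kappa\to\kappa\setminus 2$ be nondecreasing and unbounded, and let $\nu$ be a cardinal with $\cf(\nu)\geq\kappa$. Suppose $F$ is an Easton function on the regular cardinals above $\nu$ such that $F(\lambda)<\lambda^{+\nu^+}$ for all $\lambda$. Then there is a forcing extension, preserving all cofinalities $\geq\kappa$, in which:
\begin{enumerate}
\item $\kappa$ is strongly compact and $\nu$-supercompact;
\item for every regular $\beta<\kappa$, either $\gap(\beta)=1$ or $\gap(\beta)<g(\alpha)$ for some inaccessible $\alpha\leq\beta$, so that $2^\beta<\beta^{+g(\beta)}$ in either case;
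\item $\GCH$ holds on $[\kappa,\nu]$, and $2^\lambda=F(\lambda)$ for every regular $\lambda>\nu$.
\end{enumerate}
\end{theorem}

The two theorems meet exactly, and give the following answer to Question \ref{mainquestion} at a given cardinal $\lambda$.

\begin{corollary}\label{corollary1}
Assume $\GCH$ and let $\kappa$ be supercompact. Let $g:\kappa\to\kappa\setminus2$ be nondecreasing and unbounded, with $g(\alpha)\leq\alpha$ for infinite $\alpha$. Let $\lambda>\kappa$ be a regular cardinal which is not the successor of a cardinal of cofinality less than $\kappa$, and let $\mu$ be a cardinal with $\cf(\mu)>\lambda$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a forcing extension, preserving all cardinals $\geq\kappa$, in which $\kappa$ is strongly compact, $2^\alpha<\alpha^{+g(\alpha)}$ for all regular $\alpha<\kappa$, and $2^\lambda=\mu$.
\item[(ii)] $\mu<\lambda^{+\lambda}$.
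\end{itemize}
\end{corollary}

We also obtain a negative answer to Woodin's question for an explicit weakening of $\GCH$.

\begin{corollary}\label{corollary2}
Relative to a supercompact cardinal, it is consistent that $\kappa$ is strongly compact and $2^{\sigma^+}<\sigma^{+\sigma}$ for every infinite cardinal $\sigma<\kappa$, while $2^{\kappa^+}>\kappa^{+\kappa}$.
\end{corollary}

By the inequality $2^\lambda\leq(2^\lambda)^M$ above, this cannot happen if $\kappa$ is $\kappa^+$-supercompact.

To prove Theorem \ref{theorem1}(b) we minimize the size of a set in the target model which captures the initial segments of many $\lambda$-sequences of subsets of $\lambda$. This is in the spirit of the rank arguments of Galvin and Hajnal \cite{GalvinHajnal}. To prove Theorem \ref{theorem2} we add to the Easton product an ultraproduct of collapsing posets. It preserves all cardinals of $V$, but it collapses so many cardinals of an ultrapower that the gaps there become small and the image of $\kappa$ becomes supercompact. Forcing over $V$ with a poset of an ultrapower is an idea of Woodin; it is the ``extra forcing'' of \cite{CFH} (see also \cite{Cummings}). Obtaining a fine measure by following one ultrapower with a second goes back to Menas \cite{Menas74}.

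Our results do not cover bounds larger than $\alpha^{+\alpha}$, and we do not know whether every Easton function below that bound can be realized at all cardinals simultaneously. These problems are stated in Section \ref{sectionquestions}.

\section{Preliminaries}

We use Easton's theorem \cite{Easton} as presented in \cite[Chapter 15]{Jech}, and the standard facts about iterations and lifting embeddings from \cite{Cummings}. A poset is $\lambda$-closed if descending sequences of length less than $\lambda$ have lower bounds.

Let $\kappa$ be strongly compact. Solovay's theorem \cite{Solovay} says that $\sigma^{\cf(\sigma)}=\sigma^+$ whenever $\sigma>\kappa$ is singular and $2^{\cf(\sigma)}<\sigma$. The usual induction on $\sigma$ (see \cite[Theorem 5.22]{Jech}) then gives
\begin{equation}\label{sch}
\sigma^\alpha\leq\max(2^\alpha,\sigma^+)\quad\text{for all cardinals $\sigma\geq\kappa$ and $\alpha\geq\omega$.}
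\end{equation}
In particular,
\begin{equation}\label{singular}
2^\sigma=(2^{<\sigma})^{\cf(\sigma)}\leq(2^{<\sigma})^+\quad\text{for singular $\sigma>\kappa$.}
\end{equation}

Now let $\lambda\geq\kappa$ be regular. Fix $j:V\to M$ with critical point $\kappa$ such that $j[\lambda]$ is contained in a set in $M$ of $M$-cardinality less than $j(\kappa)$. Put
\[\delta=\sup j[\lambda]\qquad\text{and}\qquad\theta=\cf^M(\delta).\]
Then $\theta$ is regular in $M$ and has cofinality $\lambda$ in $V$, and $\kappa\leq\theta<j(\kappa)$. We include the short proofs of the next two lemmas. The first is due to Ketonen \cite{Ketonen}.

\begin{lemma}\label{lemmacover}
There is a set $s\in M$ with $j[\lambda]\subseteq s\subseteq\delta$ and $|s|^M=\theta$.
\end{lemma}

\begin{proof}
Let $\vec S=\langle S_\xi\mid\xi<\lambda\rangle$ be pairwise disjoint stationary subsets of $\lambda$ consisting of ordinals of cofinality $\omega$. Let $C\in M$ be a club in $\delta$ of order type $\theta$, and let
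\[s=\{\xi<\delta\mid j(\vec S)(\xi)\cap C\neq\emptyset\}.\]
By disjointness $|s|^M\leq\theta$. Since $j$ is continuous at ordinals of cofinality $\omega$, the set $j^{-1}[C]$ is unbounded in $\lambda$ and closed under countable suprema. Hence it meets every $S_\xi$, and so $j[\lambda]\subseteq s$. Finally $|s|^M\geq\theta$ because $s$ is cofinal in $\delta$.
\end{proof}

Fix such an $s$. For $A\subseteq\lambda$ let $A^*=j(A)\cap s$. The map $A\mapsto A^*$ is an injection of $P(\lambda)$ into $P(s)^M$. The second lemma is a variant of the key lemma of \cite{You}.

\begin{lemma}\label{lemmayou}
Let $\mathcal F\subseteq P(\lambda)$, and let $\chi\geq\lambda$ be a cardinal such that $|\{A\cap\beta\mid A\in\mathcal F\}|\leq\chi$ for all $\beta<\lambda$. If $X\in M$ and $|X|^M\leq\theta$, then $A^*\in X$ for at most $\chi$ many $A\in\mathcal F$.
\end{lemma}

\begin{proof}
We may assume $X\subseteq P(s)$. As $\cf^V(\theta)=\lambda$, the set $X$ is the union of $\lambda$ many sets in $M$ of $M$-cardinality less than $\theta$. So we may also assume $|X|^M<\theta$. Since $\cf^M(\delta)=\theta$, there is $\beta<\lambda$ such that any two distinct members of $X$ differ below $j(\beta)$. If $A\neq A'$ and $A^*,A'^*\in X$, then $j(A\cap\beta)\neq j(A'\cap\beta)$, and so $A\cap\beta\neq A'\cap\beta$.
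\end{proof}

\section{Proof of Theorem \ref{theorem1}}

For each regular $\lambda\geq\kappa$ under consideration we use the objects $j$, $M$, $\delta$, $\theta$ and $s$ of the previous section. Since $\theta$ is regular in $M$ and $\kappa\leq\theta<j(\kappa)$, the hypothesis of (a) gives $M\models2^\theta\leq\theta^{+\gamma}$, and the hypothesis of (b) gives $M\models 2^\theta<\theta^{+\theta}$.

\subsection{Constant bounds}

We prove (a) by induction on $\lambda\geq\kappa$. By the induction hypothesis, $2^{<\lambda}\leq\lambda^{+\gamma}$.

Suppose first that $\lambda$ is singular. If $2^{<\lambda}<\lambda^{+\gamma}$, then (\ref{singular}) gives the result. Otherwise $2^{<\lambda}$ is a regular cardinal above $\lambda$, so it equals $2^\alpha$ for some $\alpha$ with $\cf(\lambda)\leq\alpha<\lambda$. Then $2^\lambda=(2^\alpha)^{\cf(\lambda)}=2^\alpha=\lambda^{+\gamma}$.

Now suppose that $\lambda$ is regular. We first split $P(\lambda)$ into pieces to which Lemma \ref{lemmayou} applies with $\chi=\lambda$.

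\begin{lemma}\label{lemmaweakcover}
If $\epsilon<\kappa$ and $|Z|\leq\lambda^{+\epsilon}$, then there is a family $\mathcal P\subseteq[Z]^{\leq\lambda}$ of size at most $\lambda^{+\epsilon}$ such that every subset of $Z$ of size $\lambda$ meets some member of $\mathcal P$ in a set of size $\lambda$.
\end{lemma}

\begin{proof}
Use induction on $\epsilon$; the case $\epsilon=0$ is trivial. If $\epsilon>0$, we may assume $Z=\lambda^{+\epsilon}$. This cardinal does not have cofinality $\lambda$, so each of its subsets of size $\lambda$ meets some $\eta<\lambda^{+\epsilon}$ in a set of size $\lambda$. Take the union of the families obtained inductively for the ordinals $\eta<\lambda^{+\epsilon}$.
\end{proof}

Apply the lemma with $\epsilon=\gamma$ to $Z=\{(\beta,a)\mid\beta<\lambda,\ a\subseteq\beta\}$, which has size $2^{<\lambda}$. For $p\in\mathcal P$ let
\[\mathcal F_p=\{A\subseteq\lambda\mid(\beta,A\cap\beta)\in p\text{ for unboundedly many }\beta<\lambda\}.\]
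Then $P(\lambda)=\bigcup_{p\in\mathcal P}\mathcal F_p$, so it suffices to show that $|\mathcal F_p|\leq\lambda^{+\gamma}$ for each $p$.

We claim that if $\epsilon\leq\gamma$, $X\in M$ and $M\models|X|\leq\theta^{+\epsilon}$, then $A^*\in X$ for at most $\lambda^{+\epsilon}$ many $A\in\mathcal F_p$. For each $\beta<\lambda$ the members of $\mathcal F_p$ have at most $\lambda$ distinct intersections with $\beta$, so the case $\epsilon=0$ is Lemma \ref{lemmayou}. At a successor step $\epsilon+1$, write $X$ as an increasing union of sets of $M$-cardinality at most $(\theta^{+\epsilon})^M$. The claim follows because an increasing union of sets of size at most $\lambda^{+\epsilon}$ has size at most $\lambda^{+\epsilon+1}$. At a limit step $\epsilon$, the set $X$ is the union of $|\epsilon|<\lambda$ sets to which the induction hypothesis applies.

Taking $\epsilon=\gamma$ and $X=P(s)^M$ completes the proof of (a).

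\subsection{The bound $\alpha^{+\alpha}$}

Suppose (b) fails, and let $\lambda\geq\kappa$ be the least regular cardinal such that $2^\lambda\geq\lambda^{+\lambda}$. Put
\[\mu=\lambda^{+\lambda}\qquad\text{and}\qquad\chi=2^{<\lambda}.\]
We will find an $M$-cardinal $\tau$ with $\theta<\tau\leq(2^\theta)^M$ and $\cf^M(\tau)=\theta$. Such a $\tau$ is at least $(\theta^{+\theta})^M$, which is a contradiction.

\begin{lemma}\label{lemmaarithmetic}
$\chi<\mu$ and $\mu^{<\lambda}=\mu$.
\end{lemma}

\begin{proof}
If $\lambda$ is a limit cardinal, then $\alpha^{+\alpha}<\lambda$ for all infinite cardinals $\alpha<\lambda$, and $\chi=\lambda$ by the minimality of $\lambda$. If $\lambda=\sigma^+$, then minimality, together with (\ref{singular}) when $\sigma$ is singular, gives $\chi=2^\sigma\leq(\sigma^{+\sigma})^+<\mu$.

Since $\cf(\mu)=\lambda$, every sequence in ${}^{<\lambda}\mu$ is bounded. By (\ref{sch}) we have $\sigma^\alpha\leq\max(\chi,\sigma^+)<\mu$ whenever $\kappa\leq\sigma<\mu$ and $\alpha<\lambda$. Hence $\mu^{<\lambda}=\mu$.
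\end{proof}

Let $\mathcal I$ be the collection of those subsets of ${}^\lambda\mu$ which can be covered by at most $\mu$ sets of the form ${}^\lambda Y$, where $Y\subseteq\mu$ and $|Y|\leq\chi$. Clearly $\mathcal I$ is closed under unions of size $\mu$. Moreover ${}^\lambda\mu\notin\mathcal I$. Indeed, given sets $\langle Y_i\mid i<\mu\rangle$ of size at most $\chi$, choose
\[f(\zeta)\in\mu\setminus\bigcup\{Y_i\mid i<\lambda^{+\zeta}\}\qquad(\zeta<\lambda).\]
Then $f$ belongs to no ${}^\lambda Y_i$.

Fix distinct sets $A_\xi\subseteq\lambda$ for $\xi<\mu$. For a function $f:\beta\to\mu$, where $\beta\leq\lambda$, let
\[E_f=\{(\zeta,\eta)\mid\zeta<\beta,\ \eta\in A_{f(\zeta)}\}\qquad\text{and}\qquad f^*=j(E_f)\cap(s\times s).\]
Then $f^*\in M$, and for $\zeta<\beta$ we have
\begin{align}
A_{f(\zeta)}^*&=\{\eta\mid(j(\zeta),\eta)\in f^*\},\label{row}\\
(f\restrict\zeta)^*&=f^*\cap(j(\zeta)\times s).\label{segment}
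\end{align}
For $X\in M$ with $X\subseteq P(s\times s)$, let
\[T(X)=\{t\in{}^{<\lambda}\mu\mid t^*\in X\}\]
and
\[\Phi(X)=\{f\in{}^\lambda\mu\mid f\restrict\beta\in T(X)\text{ for all }\beta<\lambda\}.\]
Call $X$ \emph{large} if $\Phi(X)\notin\mathcal I$. The set $P(s\times s)^M$ is large. Let $\tau$ be the least $M$-cardinality of a large set, and fix a large $X$ with $|X|^M=\tau$. Thus $\tau\leq(2^\theta)^M$.

\begin{lemma}\label{lemmaabove}
$\tau>\theta$.
\end{lemma}

\begin{proof}
Suppose $\tau\leq\theta$. The set $R$ of all sections $\{\eta\mid(\zeta,\eta)\in y\}$, for $y\in X$ and $\zeta\in s$, is in $M$ and has $M$-cardinality at most $\theta$. By Lemma \ref{lemmayou}, the set $Y=\{\xi<\mu\mid A_\xi^*\in R\}$ has size at most $\chi$. By (\ref{row}), $\Phi(X)\subseteq{}^\lambda Y$. So $X$ is not large, a contradiction.
\end{proof}

\begin{lemma}\label{lemmacofinality}
$\cf^M(\tau)=\theta$.
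\end{lemma}

\begin{proof}
Suppose $\rho=\cf^M(\tau)\neq\theta$. In $M$, write $X$ as an increasing union $\bigcup_{r<\rho}X_r$ with $|X_r|<\tau$, and let
\[X_r'=\{y\cap(\zeta\times s)\mid y\in X_r,\ \zeta\in s\}.\]
By Lemma \ref{lemmaabove} we have $|X'_r|^M<\tau$, and so $\Phi(X'_r)\in\mathcal I$ for every $r<\rho$.

We show that
\begin{equation}\label{union}
\Phi(X)\subseteq\bigcup_{r<\rho}\Phi(X'_r).
\end{equation}
Let $f\in\Phi(X)$. For $r<\rho$ put
\[Z_r=\{\zeta\in s\mid f^*\cap(\zeta\times s)\in X_r\}.\]
The sequence $\langle Z_r\mid r<\rho\rangle$ is increasing and belongs to $M$. By (\ref{segment}) its union contains $j[\lambda]$, and so is cofinal in $\delta$. It follows that some $Z_r$ is cofinal in $\delta$. If $\rho<\theta$ this is because $\cf^M(\delta)=\theta$, and if $\rho>\theta$ it is because $|s|^M=\theta$. Given $\beta<\lambda$, choose $\zeta\in Z_r$ above $j(\beta)$. Then $y=f^*\cap(\zeta\times s)$ is in $X_r$, and
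\[(f\restrict\beta)^*=y\cap(j(\beta)\times s)\in X'_r.\]
Hence $f\in\Phi(X'_r)$, which proves (\ref{union}).

The ordinal $\rho$ may have cardinality greater than $\mu$ in $V$. However, $\Phi(X'_r)$ depends only on $T(X'_r)$, and $\langle T(X'_r)\mid r<\rho\rangle$ is an increasing sequence of subsets of ${}^{<\lambda}\mu$. By Lemma \ref{lemmaarithmetic} it takes at most $\mu$ distinct values. So (\ref{union}) covers $\Phi(X)$ by at most $\mu$ members of $\mathcal I$, contradicting the largeness of $X$.
\end{proof}

Lemmas \ref{lemmaabove} and \ref{lemmacofinality} give the desired contradiction, and Theorem \ref{theorem1} is proved.\qed

\section{Proof of Theorem \ref{theorem2}}

The forcing has the form $\P*(\dot\A\times\dot\Q)$. The first factor is a version of the Laver preparation \cite{Laver} which admits only posets producing small gaps. The factor $\A$ is the Easton product for $F$, and $\Q$ is the extra forcing.

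\subsection{The preparation}

\begin{lemma}\label{lemmapreparation}
There is a $\kappa$-c.c.\ poset $\P$ of size $\kappa$ such that the following hold in $V[G]$, for $G\subseteq\P$ generic.
\begin{itemize}
\item[(i)] Clause (2) of Theorem \ref{theorem2} holds, and $\GCH$ holds at all cardinals $\geq\kappa$.
\item[(ii)] Suppose $\R$ is a $\kappa$-directed closed poset, $\gamma<\kappa$, and $\R$ forces that $\gap(\lambda)<\gamma$ for all regular $\lambda\geq\kappa$. Then $\R$ forces that $\kappa$ is supercompact.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell:\kappa\to V_\kappa$ be a Laver function. Define an Easton-support iteration $\P=\P_\kappa$ as follows. Call a stage $\alpha<\kappa$ \emph{active} if
\begin{itemize}
\item $\alpha$ is Mahlo and $\ell[\alpha]\subseteq V_\alpha$;
\item $\ell(\alpha)=(\dot\R,\eta)$, where $\eta$ is an ordinal and $\dot\R$ is a $\P_\alpha$-name for an $\alpha$-directed closed poset;
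\item $\P_\alpha*\dot\R$ forces that $\gap(\lambda)<g(\alpha)$ for all regular $\lambda\geq\alpha$.
\end{itemize}
At an active stage we force with $\dot\R$, and at all other stages the forcing is trivial. Then $\P$ is $\kappa$-c.c.\ and has size $\kappa$, so $\GCH$ is preserved at and above $\kappa$. Every active stage remains inaccessible in $V[G]$.

Let $\beta<\kappa$ be regular in $V[G]$. The iteration after stage $\beta$ adds no subsets of $\beta$, so it cannot increase $\gap(\beta)$. If there is a largest active stage $\alpha\leq\beta$, then $\gap(\beta)<g(\alpha)$ by the definition of an active stage. If no stage $\leq\beta$ is active, then $\gap(\beta)=1$. In the remaining case, $\P_{\beta+1}$ is equivalent to $\P_\alpha$, where $\alpha\leq\beta$ is the supremum of the active stages below $\beta$. This poset has size $\alpha$ if $\alpha$ is regular in $V$, and size at most $\alpha^+\leq\beta$ if $\alpha$ is singular in $V$. Counting names, we again get $\gap(\beta)=1$. This proves (i).

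For (ii), we may assume $\gamma\geq2$. Choose a name $\dot\R$ for $\R$ which is forced by every condition to have the stated properties; it can be taken to name the trivial poset off a condition in $G$. Let $\eta$ be a cardinal much larger than $\dot\R$ and the desired degree of supercompactness. Take an $\eta$-supercompactness embedding $i:V\to N$ with critical point $\kappa$ such that $i(\ell)(\kappa)=(\dot\R,\eta)$.

We check that $\kappa$ is an active stage of $i(\P)$. Since $g$ is nondecreasing and unbounded, $i(g)(\kappa)\geq\kappa>\gamma$. At regular cardinals $\lambda\leq|\P*\dot\R|$, the extensions of $V$ and of $N$ by $\P*\dot\R$ compute the same gaps, by the closure of $N$. At larger cardinals the extension of $N$ satisfies $\GCH$. Thus $\kappa$ is active, and $i(\P)$ factors as $\P*\dot\R*\dot\P_{\rm tail}$ with $\dot\P_{\rm tail}$ forced to be $\eta^+$-closed.

The rest is Laver's argument \cite{Laver}. Let $H\subseteq\R$ be generic. After forcing with the tail, $i[H]$ has a lower bound in $i(\R)$, and below it $i$ lifts to $V[G][H]$. By closure, the normal measure derived from the lift belongs to $V[G][H]$.
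\end{proof}

Let $V_1=V[G]$. Until further notice all definitions are made in $V_1$. There $\kappa$ is supercompact, by (ii) applied to the trivial poset, and $|P_\kappa\nu|=\nu$. Fix a normal fine measure $U$ on $P_\kappa\nu$, with ultrapower embedding $j:V_1\to M$.

\subsection{The extra forcing}

We divide the cardinals $\geq\nu$ into blocks using closure points of $F$. Define an increasing continuous sequence $\langle c_\xi\mid\xi\in\ORD\rangle$ by $c_0=\nu$ and $c_{\xi+1}=\sup_{n<\omega}\lambda_{\xi,n}$, where
\[\lambda_{\xi,0}=c_\xi^+\qquad\text{and}\qquad\lambda_{\xi,n+1}=F(\lambda_{\xi,n})^+.\]
By the hypothesis on $F$, we have $c_{\xi+1}=c_\xi^{+\rho_\xi}$ for some $\rho_\xi<\nu^+$. Fix surjections $e_\rho:\nu\to\rho$ for $0<\rho<\nu^+$. For $x\in P_\kappa\nu$, let $C_x$ be the closure of the class
\[\bigcup_{\xi\in\ORD}\Bigl(\{c_\xi\}\cup\{\lambda_{\xi,n}\mid n<\omega\}\cup\{c_\xi^{+e_{\rho_\xi}(i)}\mid i\in x\}\Bigr).\]
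This is a closed class of cardinals with the following two properties.
\begin{itemize}
\item[(C1)] Every cardinal $\lambda\geq\nu$ belongs to $C_x$ for $U$-almost all $x$.
\item[(C2)] $|C_x\cap[c_\xi,c_{\xi+1})|\leq|x|+\aleph_0$ for all $x$ and $\xi$.
\end{itemize}
The first holds because $U$ is fine.

For $\sigma\in C_x$, let $\sigma_x$ be the next element of $C_x$. Let
\[\Q_x=\prod_{\sigma\in C_x}\Col(\sigma^+,\sigma_x),\]
with Easton support; that is, supports are sets which are bounded below every inaccessible cardinal. For a cardinal $\lambda\geq\nu$, we have $\Q_x\cong\Q_x^{<\lambda}\times\Q_x^{\geq\lambda}$, where the factors are the products over $\sigma<\lambda$ and over $\sigma\geq\lambda$. The second factor is $\lambda^+$-directed closed. If $\lambda>\nu$ is regular and $\lambda\in C_x$, then each condition in $\Q_x^{<\lambda}$ is a subset of $\lambda^3$ of size less than $\lambda$. Therefore
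\begin{equation}\label{head}
|\Q_x^{<\lambda}|\leq\lambda\quad\text{for regular $\lambda\in C_x$ with $\lambda>\nu$.}
\end{equation}

Let $\Q$ be the ultraproduct of the $\Q_x$ by $U$. Its conditions are the functions $q$ on $P_\kappa\nu$ with $q(x)\in\Q_x$, and $q'\leq q$ means that $q'(x)\leq q(x)$ for almost all $x$. We will repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] If $q'\leq q$, then some condition which agrees with $q'$ almost everywhere extends $q$ at \emph{every} $x$.
\end{itemize}
Define $\Q^{<\lambda}$ and $\Q^{\geq\lambda}$ in the same way, so that $\Q\cong\Q^{<\lambda}\times\Q^{\geq\lambda}$. Finally let
\[\A=\prod_{\lambda>\nu\text{ regular}}\Add(\lambda,F(\lambda))\]
be the Easton product, and let $\K=\A\times\Q$. Superscripts on $\A$ denote the obvious subproducts.

Although $\Q_x$ may collapse many cardinals, any one cardinal is spared by almost all $x$. This is the reason for the next lemma.

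\begin{lemma}\label{lemmaeaston}
Forcing with $\K$ over $V_1$ preserves $\ZFC$ and all cofinalities, and adds no $\nu$-sequences of ordinals. For regular $\lambda>\nu$, every $\lambda$-sequence of ordinals in the extension is added by $\A^{\leq\lambda}\times\Q^{<\lambda}$, and $2^\lambda=F(\lambda)$ in the extension.
\end{lemma}

\begin{proof}
Let $\lambda>\nu$ be regular, and factor $\K$ as
\[(\A^{\leq\lambda}\times\Q^{<\lambda})\times(\A^{>\lambda}\times\Q^{\geq\lambda}).\]
By (C1) and (\ref{head}), $\Q^{<\lambda}$ has at most $\lambda^\nu=\lambda$ inequivalent conditions. So the first factor is $\lambda^+$-c.c.\ and has size $F(\lambda)$.

The second factor is $\lambda^+$-closed if $\Q^{\geq\lambda}$ is ordered pointwise. By $(*)$, whenever we extend a condition we may assume that the extension is pointwise. Thus every recursive construction of a descending sequence of length less than $\lambda^+$ in the second factor can be carried through its limit stages, and the resulting sequence has a lower bound. In the same way, such constructions of length less than $\nu^+$ can be carried out in $\K$ itself.

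These are the properties of the factorization used in the proof of Easton's theorem \cite[Theorem 15.18 and Lemma 15.19]{Jech}. That proof shows that $\ZFC$ is preserved, that no $\nu$-sequences are added, and that all $\lambda$-sequences of ordinals lie in the extension by the first factor. Hence cofinalities are preserved. There are $F(\lambda)^\lambda=F(\lambda)$ nice names for subsets of $\lambda$ in the first factor, and $\Add(\lambda,F(\lambda))$ adds that many subsets.
\end{proof}

Let $K\subseteq\K$ be generic over $V_1$. By Lemmas \ref{lemmapreparation} and \ref{lemmaeaston}, clauses (2) and (3) of Theorem \ref{theorem2} hold in $V_1[K]$, and $U$ is still a normal fine measure there. It remains to show that $\kappa$ is strongly compact.

Fix a regular cardinal $\Lambda>\nu$, and fix $c>\Lambda$ of the form $c_{\xi+1}$. Let
\[\B=\A^{<c}\times\Q^{<c},\]
and let $B\subseteq\B$ be the generic filter induced by $K$. The set $P_\kappa\Lambda$ is the same in $V_1$ and $V_1[K]$, and has size $\Lambda$. By Lemma \ref{lemmaeaston}, all its subsets in $V_1[K]$, and all sequences of fewer than $\kappa$ such subsets, lie in $V_1[B]$. It therefore suffices to find a $\kappa$-complete fine ultrafilter on $P_\kappa\Lambda$ in $V_1[B]$.

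\subsection{Making the image of $\kappa$ supercompact}

\begin{lemma}\label{lemmasmallgaps}
For every $x\in P_\kappa\nu$, the poset $\B\times\Q_x^{<c}$ is $\kappa$-directed closed and forces over $V_1$ that $\kappa$ is supercompact.
\end{lemma}

\begin{proof}
The posets $\A^{<c}$ and $\Q_x^{<c}$ are $\kappa$-directed closed, and so is $\Q^{<c}$ because $U$ is $\kappa$-complete. Let $\gamma=(|x|+\aleph_0)^+<\kappa$. By Lemma \ref{lemmapreparation}(ii), it is enough to show that, in an extension by $\B\times\Q_x^{<c}$, every regular $\lambda\geq\kappa$ has $\gap(\lambda)<\gamma$.

If $\lambda\leq\nu$, then no subsets of $\lambda$ are added, so $\gap(\lambda)=1$. If $\lambda\geq c$, then $\lambda\geq(c^+)^{V_1}$ because $c$ is singular. The forcing has size at most $(c^+)^{V_1}$, so again $\gap(\lambda)=1$.

Otherwise $c_\xi\leq\lambda\leq\lambda'$, where $\lambda'=\lambda_{\xi,n}$ for some $n$ and some $\xi$ with $c_{\xi+1}\leq c$. Note that $\lambda'$ is regular in $V_1$ and belongs to $C_x$. As in Lemma \ref{lemmaeaston}, every subset of $\lambda'$ is added by
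\[\A^{\leq\lambda'}\times\Q^{<\lambda'}\times\Q_x^{<\lambda'}.\]
By (\ref{head}) this poset is $(\lambda')^+$-c.c.\ and has size $F(\lambda')$. Hence in the extension
\[2^\lambda\leq|F(\lambda')|<c_{\xi+1}.\]
But $\Q_x^{<c}$ collapses every cardinal in the intervals $((\sigma^+)^{V_1},\sigma_x]$, for $\sigma\in C_x\cap c$. So each cardinal of the extension in $[c_\xi,c_{\xi+1})$ is of the form $\sigma$ or $(\sigma^+)^{V_1}$ with $\sigma\in C_x\cap[c_\xi,c_{\xi+1})$. By (C2) there are at most $|x|+\aleph_0$ of these, and so $\gap(\lambda)<\gamma$.
\end{proof}

Let $\S=[x\mapsto\Q_x^{<c}]_U\in M$. The map $q\mapsto[q]_U$ identifies $\Q^{<c}$, up to equivalence of conditions, with $\S$. By Lemma \ref{lemmasmallgaps} and \L o\'s's theorem,
\begin{equation}\label{los}
M\models\text{``$j(\B)\times\S$ is $j(\kappa)$-closed and forces that $j(\kappa)$ is supercompact.''}
\end{equation}

\subsection{Obtaining a generic filter over $M$}

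In $V_1[B]$, let $B'$ be the filter on $j(\B)$ generated by $j[B]$, and let
\[S=\{[q]_U\mid(a,q)\in B\text{ for some }a\}.\]
Thus the generic filter for the extra forcing is used twice, once through $j$ and once directly. The two copies are nevertheless mutually generic over $M$.

\begin{lemma}\label{lemmageneric}
$B'\times S$ is generic for $j(\B)\times\S$ over $M$.
\end{lemma}

\begin{proof}
Let $D\in M$ be a dense open subset of $j(\B)\times\S$. Write $D=[x\mapsto D_x]_U$, where each $D_x$ is dense open in $\B\times\Q_x^{<c}$. We claim that
\[E=\{(a,q)\in\B\mid((a,q),q(x))\in D_x\text{ for all }x\in P_\kappa\nu\}\]
is dense in $\B$.

Enumerate $P_\kappa\nu$ as $\langle x_i\mid i<\nu\rangle$, and let $(a_0,q_0)\in\B$. We construct $\langle(a_i,q_i)\mid i\leq\nu\rangle$ with the $a_i$ descending and the $q_i$ descending pointwise. At limit stages take coordinatewise unions. Given $(a_i,q_i)$, choose
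\[((a',q'),r)\in D_{x_i}\quad\text{below}\quad((a_i,q_i),q_i(x_i)).\]
Let $a_{i+1}=a'$. By $(*)$, and because $\{x_i\}\notin U$, there is a pointwise extension $q_{i+1}$ of $q_i$ which agrees with $q'$ almost everywhere and satisfies $q_{i+1}(x_i)=r$. Then
\[((a_{i+1},q_{i+1}),q_{i+1}(x_i))\in D_{x_i}.\]
Since the sets $D_x$ are open, $(a_\nu,q_\nu)\in E$. This proves the claim.

Now choose $b=(a,q)\in B\cap E$. By \L o\'s's theorem $(j(b),[q]_U)\in D$, and this pair belongs to $B'\times S$.
\end{proof}

\subsection{The fine measure}

By Lemma \ref{lemmageneric}, we may lift $j$ within $V_1[B]$ to
\[j:V_1[B]\to M[B'],\]
and $M[B']\subseteq M[B'\times S]\subseteq V_1[B]$. By (\ref{los}), the cardinal $j(\kappa)$ is supercompact in $M[B'\times S]$, and the set $P_{j(\kappa)}j(\Lambda)$ is the same in $M$, $M[B']$ and $M[B'\times S]$. In $M[B'\times S]$ choose a $j(\kappa)$-complete fine ultrafilter $W$ on this set. In $V_1[B]$ define
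\[W_0=\{Y\subseteq P_\kappa\Lambda\mid j(Y)\in W\}.\]
This is an ultrafilter. It is fine, because for $\alpha<\Lambda$ the image of $\{y\mid\alpha\in y\}$ is $\{y\mid j(\alpha)\in y\}$. If $\eta<\kappa$ and $Y_i\in W_0$ for $i<\eta$, then
\[\langle j(Y_i)\mid i<\eta\rangle=j(\langle Y_i\mid i<\eta\rangle)\in M[B'],\]
and so $j(\bigcap_iY_i)=\bigcap_ij(Y_i)\in W$. Hence $W_0$ is $\kappa$-complete.

As $\Lambda$ was arbitrary, $\kappa$ is strongly compact in $V_1[K]$. This completes the proof of Theorem \ref{theorem2}.\qed

\subsection{Proofs of the corollaries}

For Corollary \ref{corollary1}, the implication from (i) to (ii) is Theorem \ref{theorem1}(b) applied in the extension. Conversely, suppose $\mu=\lambda^{+\rho}$ with $\rho<\lambda$. Since $\cf(\mu)>\lambda$, the ordinal $\rho$ is a successor. By the assumption on $\lambda$ there is a cardinal $\nu<\lambda$ with $\cf(\nu)\geq\kappa$ and $\rho<\nu^+$. Apply Theorem \ref{theorem2} with $F(\alpha)=\alpha^+$ for regular $\alpha\in(\nu,\lambda)$, and $F(\alpha)=\max(\mu,\alpha^+)$ for regular $\alpha\geq\lambda$.

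For Corollary \ref{corollary2}, we may assume $\GCH$ by \cite{Menas76}. Apply Theorem \ref{theorem2} with $\nu=\kappa$, $g(\alpha)=\max(\alpha,2)$ and $F(\lambda)=\lambda^{+(\kappa+1)}$. Then $2^{\kappa^+}=\kappa^{+(\kappa+1)}$. If $\sigma<\kappa$ is an infinite cardinal of the extension, then every inaccessible $\alpha\leq\sigma^+$ is at most $\sigma$. So clause (2) gives $\gap(\sigma^+)<\sigma$, that is, $2^{\sigma^+}<\sigma^{+\sigma}$.\qed

\section{Open Questions}\label{sectionquestions}

In Theorem \ref{theorem2} the gaps of $F$ are all smaller than a single cardinal $\nu^+$, because one measure on $P_\kappa\nu$ has to list the cardinals of every block. Theorem \ref{theorem1}(b) leaves room for more. It also leaves room at the cardinals excluded from Corollary \ref{corollary1}: if $\sigma>\kappa$ has cofinality less than $\kappa$, our forcing produces only gaps smaller than $\sigma$ at $\sigma^+$.

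\begin{question}
Let $\kappa$ and $g$ be as in Corollary \ref{corollary1}. Does the conclusion of Theorem \ref{theorem2}, with $\nu=\kappa$, hold for every Easton function satisfying $F(\lambda)<\lambda^{+\lambda}$ for all regular $\lambda>\kappa$?
\end{question}

The proof of Theorem \ref{theorem1}(b) finds one cardinal of cofinality $\theta$ between $\theta$ and $2^\theta$ in the target model. For larger bounds one would want to find many such cardinals, arranged in a continuous sequence.

\begin{question}
Suppose $\kappa$ is strongly compact. If $2^\alpha$ is smaller than the least fixed point of the $\aleph$-function above $\alpha$ for every regular $\alpha<\kappa$, must the same hold for every regular cardinal? If every weakly inaccessible cardinal below $\kappa$ is strongly inaccessible, must every weakly inaccessible cardinal be strongly inaccessible?
\end{question}

\end{document}
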